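# Weak Hopf algebra actions and Jones towers without modular theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Nill, Szlachányi and Wiesbrock on actions of finite-dimensional weak C\*-Hopf algebras on von Neumann algebras. The fixed point inclusion has finite index and depth 2, and its basic construction is an ideal of the crossed product. For a regular action, the iterated crossed products form the Jones tower. The proof uses no Tomita–Takesaki theory, Fourier inversion formulas or regular representation.

## 1. Introduction

Let a finite-dimensional weak C\*-Hopf algebra $A$ act on a von Neumann algebra $M$, with fixed point algebra $N$ and crossed product $P$. The main result of [NSW] has two parts, "The basic construction" (§4.1) and "Jones towers by regular crossed products" (§4.4). They are Theorems A and B below. We prove both, with no assumption of factoriality, of a trace, or on the square of the antipode.

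**Previous work.** The proof in [NSW] is the only one I know of the whole statement in this generality.

- The account in [Sz, §3.1] quotes the regular case from [NSW], and [NV, §8] concerns II₁ factors.
- Vallin [Va] proves a double crossed product theorem using multiplicative partial isometries.
- For measured quantum groupoids, Enock obtains depth 2 of $M\subset P$ [En1, §13], and for integrable actions the surjection of $P$ onto the basic construction [En2, Theorem 3.6]. This work rests on modular theory.
- Algebraic weak Hopf–Galois theory [CDG, Ka] gives analogous results when $M$ is finitely generated over $N$. That hypothesis can fail here (§7).

**What is new.** The theorem is due to [NSW]. The contribution is the following set of replacements in its proof.

| Step | In [NSW] | Here |
|---|---|---|
| Computing $N'\cap M$ | Modular theory of the Haar integral, Tomita–Takesaki theory, the Pedersen–Takesaki theorem, analytic continuation | Right multiplication by $z\in N'\cap M$ is an $N$-module map, so it comes from $P$ |
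| Regularity of the dual action | Duality for crossed products, then the modular argument again | The equation for an implementer reduces to the definition of a left integral |
| Relating outerness to $M'\cap P$ | Explicit Fourier inversion | Implementers are the $M$-bimodule maps $P\to M$ |
| Topology of $P$ and its action on $L^2(M)$ | The regular representation, its GNS form, an intertwining isometry | Matrix coefficients in an arbitrary finite quasi-basis, and a direct definition |
| Dual expectations | Duality of integrals and the grouplike element implementing $S^2$ | One explicit formula |

We also correct one point. The proof in [NSW] infers from finite index that a Pimsner–Popa basis is finite. This is false in general (§7), so the sum and the ideal in Theorem A must be understood σ-weakly. When a finite basis exists, we recover the algebraic statement.

**Credit.** No result of [NSW] is assumed. I keep, and reprove, several of its elementary ideas: identity (4), the positivity argument for $d$, the use of a quasi-basis commuting with $N$, and the argument that $p=1$ for regular actions. The estimate in Proposition 4 uses a device of Paschke [Pa]; see also [FK]. Recognising a basic construction by a central support goes back to [PP]. The quasi-basis calculus is Watatani's [Wa].

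## 2. Setting and statement

### Weak Hopf algebras

Write $\Delta(a)=a_1\otimes a_2$ and
$$t(a)=a_1S(a_2)=\varepsilon(1_1a)1_2,\qquad s(a)=S(a_1)a_2=1_1\varepsilon(a1_2).$$
Put $L=t(A)$ and $R=s(A)$; these are $A_L$ and $A_R$ in [NSW]. Hats refer to the dual weak C\*-Hopf algebra $\hat A$, in which $\varphi^*(a)=\overline{\varphi(S(a)^*)}$, $\hat t(\varphi)=\varphi\circ t$ and $\hat s(\varphi)=\varphi\circ s$. Put $\varphi\rightharpoonup a=a_1\varphi(a_2)$ and $a\rightharpoonup\varphi=\varphi(\,\cdot\,a)$.

We use the following standard facts from [BNS, §§2–4]. They concern only the finite-dimensional algebra $A$. Throughout, $y,y'\in L$ and $r,r'\in R$.

**(W1)** $L$ and $R$ are commuting unital \*-subalgebras. The antipode is an anti-automorphism exchanging them, and $S(a)^*=S^{-1}(a^*)$. Also $t(1)=1$, $t(ya)=y\,t(a)$ and $t(r)=S(r)$.

**(W2)** $\Delta(1)\in R\otimes L$, and
$$\Delta(yay')=ya_1y'\otimes a_2,\qquad \Delta(rar')=a_1\otimes ra_2r',\qquad a_1r\otimes a_2=a_1\otimes a_2S(r).$$

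**(W3)** $a_2S^{-1}(a_1)\otimes a_3=1_1\otimes1_2a$ and $a_1\otimes S^{-1}(a_3)a_2=a1_1\otimes1_2$.

**(W4)** An element $l$ is a *left integral* if $al=t(a)l$ for all $a$. It is *normalized* if $t(l)=1$. An element $\lambda\in\hat A$ is a left integral if and only if $\lambda\rightharpoonup A\subset L$. The *Haar integral* $h$ is a projection with
$$ah=t(a)h,\qquad ha=h\,s(a),\qquad t(h)=s(h)=1,$$
and it is a faithful positive functional on $\hat A$. The map $F(a)=\hat h\rightharpoonup a$ is a faithful conditional expectation of $A$ onto $L$.

**(W5)** $A$ is *pure* if its trivial representation is irreducible. This is equivalent to each of $L\cap Z(A)=\mathbb C$, $R\cap Z(A)=\mathbb C$ and $\hat L\cap\hat R=\mathbb C$.

Two consequences will be used. First, every left integral satisfies $l=hl=h\,s(l)$. Second, $\gamma=F(h)\ge0$ is invertible. Indeed, its kernel projection $q\in L$ has $F(qhq)=0$, so $qh=0$ and $q=t(qh)=0$.

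### Actions

An *action* is a unital $A$-module structure on $M$, by σ-weakly continuous maps, such that
$$a\triangleright(mm')=(a_1\triangleright m)(a_2\triangleright m'),\qquad (a\triangleright m)^*=S(a)^*\triangleright m^*,\qquad a\triangleright1=t(a)\triangleright1.$$
For example, $A$ and $\hat A$ act on each other by $\rightharpoonup$. Put
$$N=\{n\in M: a\triangleright n=t(a)\triangleright n\text{ for all }a\},\qquad E(m)=h\triangleright m,\qquad \mu(y)=y\triangleright1 .$$
The *crossed product* is $P=M\rtimes A=M\otimes_LA$. We write $ma$ for $m\otimes a$. Multiplication is governed by the relations
$$y=\mu(y),\qquad am=(a_1\triangleright m)a_2. \tag{1}$$
Elements of $A$ and their images in $P$ are denoted by the same letters, although $A\to P$ need not be injective. The algebra $P$ operates on $M$ by $(ma)\triangleright m'=m(a\triangleright m')$. The *dual action* of $\hat A$ on $P$ is $\varphi\rightharpoonup(ma)=m(\varphi\rightharpoonup a)$. Lemma 1 checks these definitions.

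An *implementer* is a linear map $T:A\to M$ with $T(a)m=(a_1\triangleright m)T(a_2)$. The *trivial* implementers are the maps $a\mapsto(\lambda\rightharpoonup a)\triangleright1$, where $\lambda\in\hat A$ is a left integral. As in [NSW], the action is called

- *standard* if $\mu$ is injective;
- *outer* if the trivial implementers span all implementers over $Z(M)$;
- *regular* if it is standard and outer, and $Z(M)=\mu(L\cap R)$.

### Jones theory

Let $E:M\to N$ be any faithful normal conditional expectation, and let $\Omega$ be a cyclic separating vector whose state is $E$-invariant. The *Jones projection* is $e:m\Omega\mapsto E(m)\Omega$. The *basic construction* is the von Neumann algebra $M_1=\langle M,e\rangle$.

A *Pimsner–Popa basis* is a family $u_i\in M$ with $\sum u_ieu_i^*=1$. A finite one is a *quasi-basis*; the condition then reads $m=\sum u_iE(u_i^*m)$.

The Haagerup *dual* $E'$ is the normal $M$-valued weight on $M_1$ determined by $E'(mem^*)=mm^*$. The *index* is $\operatorname{Ind}E=E'(1)=\sum u_iu_i^*$, and it is *finite* if it is bounded [BDH]. *Depth 2* means that $N'\cap M\subset N'\cap M_1\subset N'\cap M_2$ is a basic construction, where $M_2$ is the basic construction for $M\subset M_1$.

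We use one standard fact [Wa].

**(J)** If $E$ has a quasi-basis, then $\langle M,e\rangle$ is the algebra of all right $N$-linear maps $T:M\to M$, via $T=\sum T(u_i)eu_i^*$.

### The theorem

Fix a faithful normal state $\omega=\omega\circ E$ on $M$, with GNS vector $\Omega$. For a left integral $l$ put $E_l(m)=l\triangleright m$. Positivity and nondegeneracy of $l$ refer to $l$ as a functional on $\hat A$.

Let $\operatorname{Ind}l$ be the index of $E_l$ in the special case $M=\hat A$. Put $\tau(a\rightharpoonup\varepsilon)=a\triangleright1_M$. This is well defined because $a\rightharpoonup\varepsilon$ determines $t(a)$.

**Theorem A.** *The crossed product $P$ is a von Neumann algebra, and $\pi(x)m\Omega=(x\triangleright m)\Omega$ defines a normal representation of it.*

1. *$M_1=\pi(P)$ is the basic construction for $E:M\to N$. The inclusion has finite index and depth 2.*
2. *For every Pimsner–Popa basis of $E$, the sum $p=\sum u_ihu_i^*$ is a central projection of $P$, and $\ker\pi=(1-p)P$.*
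3. *$pP$ is the σ-weak closure of $\operatorname{span}MhM$, and $m\mapsto pm$ embeds $M$ unitally in it. If $E$ has a quasi-basis, no closure is needed.*
4. *Let $l$ be a positive, nondegenerate, normalized left integral. Then $d=s(l)$ is positive and invertible; put $e_l=d^{1/2}hd^{1/2}$. There is a unique $\lambda\in\hat A$ with $\lambda\rightharpoonup e_l=1$, called the p-dual of $l$, and it is a positive nondegenerate left integral. The map $E_l$ is a faithful normal conditional expectation onto $N$, with Jones projection $\pi(e_l)$ and dual*
$$E_l'(\pi(x))=\lambda\rightharpoonup(px).$$
5. *For such $l$, $\operatorname{Ind}E_l\le\tau(\operatorname{Ind}l)$, with equality if and only if $p=1$.*

**Theorem B.** *Suppose that the action is regular. Then $A$ embeds in $P$, and:*

1. *$p=1$, so $N\subset M\subset P$ is a basic construction.*
2. *The dual action is regular. Hence $N\subset M\subset M\rtimes A\subset M\rtimes A\rtimes\hat A\subset\cdots$ is the Jones tower.*
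3. *$N'\cap M=L$, $\;M'\cap P=R$ and $N'\cap P=A$.*
4. *$Z(N)=L\cap Z(A)$, $\;Z(M)=L\cap R$ and $Z(P)=R\cap Z(A)$. Consequently*
$$Z(N)\cap Z(M)=Z(M)\cap Z(P)=L\cap R\cap Z(A).$$
*The algebra $M$ is a factor if and only if $\hat A$ is pure. Each of $N$ and $P$ is a factor if and only if $A$ is pure.*
5. *The derived tower is $L\subset A\subset A\rtimes\hat A\subset A\rtimes\hat A\rtimes A\subset\cdots$.*

## 3. The crossed product

The first lemma is routine and is included for completeness.

**Lemma 1.** *The map $\mu$ is a unital \*-homomorphism, and*
$$y\triangleright m=\mu(y)m,\qquad r\triangleright m=m\,\mu(S(r)). \tag{2}$$
*The space $P$ is the universal \*-algebra generated by $M$ and $A$ subject to (1). It contains $M$, and $R$ commutes with $M$. The $P$-module structure on $M$ and the dual action are well defined, and $\varphi\rightharpoonup(mam')=m(\varphi\rightharpoonup a)m'$.*

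*Proof.* By (W2), $y\triangleright(1\cdot m)=(1_1y\triangleright1)(1_2\triangleright m)=\mu(y)m$. Similarly $r\triangleright(m\cdot1)=m(r\triangleright1)$. This gives (2), and hence multiplicativity of $\mu$. Also $\mu(y)^*=S^{-1}(y^*)\triangleright1=\mu(y^*)$.

The product $(m\otimes a)(m'\otimes a')=m(a_1\triangleright m')\otimes a_2a'$ on $M\otimes A$ is associative, by coassociativity and the product rule for $\triangleright$. It descends to $M\otimes_LA$ by (2), using $\Delta(ya)=ya_1\otimes a_2$ in the first argument and $a_1r\otimes a_2=a_1\otimes a_2S(r)$ in the second. In the quotient,
$$(m\otimes1)(m'\otimes a)=m(1_1\triangleright m')(1_2\triangleright1)\otimes a=mm'\otimes a,$$
$$(m\otimes a)(1\otimes a')=m\otimes t(a_1)a_2a'=m\otimes aa'.$$
So $P$ is a unital algebra satisfying (1). It is universal because (1) reduces every word to a sum of terms $ma$.

The adjoint of the second relation in (1) is, after renaming, $ma=a_2(S^{-1}(a_1)\triangleright m)$. This holds in $P$, since by (W3) the right side is
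$$(a_2S^{-1}(a_1)\triangleright m)a_3=(1_1\triangleright m)1_2a=ma.$$
So the involutions extend to $P$.

The relations (1) hold for the corresponding operators on $M$. Thus $M$ is a $P$-module, and $m\triangleright1=m$ shows that $M\to P$ is injective. Next, $rm=(1_1\triangleright m)1_2r=mr$.

Finally, $\varphi\rightharpoonup$ is left $L$-linear on $A$, so it is well defined on $P$. It satisfies
$$\varphi\rightharpoonup(am)=(a_1\triangleright m)a_2\,\varphi(a_3)=(\varphi\rightharpoonup a)m.$$
Since $P=\operatorname{span}MA=\operatorname{span}AM$, the action axioms on $P$ follow from those on $A$. ∎

Put $\Phi(x)=\hat h\rightharpoonup x$. This is a \*-preserving $M$-bimodule projection $P\to M$, with $\Phi(ma)=m\,\mu(F(a))$.

**Lemma 2.** *There are $v_1,\dots,v_k\in A$ such that*
$$x=\sum_jv_j\Phi(v_j^*x)=\sum_j\Phi(xv_j)v_j^*\qquad(x\in P). \tag{3}$$
*The algebra $P$ is a von Neumann algebra, $M$ is a von Neumann subalgebra, and $\Phi$ is a faithful normal conditional expectation. The maps $x\mapsto x\triangleright m$ and $x\mapsto\varphi\rightharpoonup x$ are σ-weakly continuous.*

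*Proof.* Let $(v_j)$ be any quasi-basis for $F:A\to L$. To obtain one, take a linear basis $(c_j)$ of $A$. The operator $Q=\sum c_jF(c_j^*\,\cdot\,)$ on the Hilbert $L$-module $A$ is positive and injective, and $v_j=Q^{-1/2}c_j$ works.

The first formula in (3) holds for $x=am$, hence for all $x$. The second is its adjoint. It follows that $\Phi(x^*x)=\sum_j\Phi(v_j^*x)^*\Phi(v_j^*x)$, which is positive and vanishes only for $x=0$.

By (3), $\kappa(x)=[\Phi(v_i^*xv_j)]$ is a \*-homomorphism $P\to\mathrm{Mat}_k(M)$, with left inverse $\sigma(X)=\sum v_iX_{ij}v_j^*$. The maps
$$m\mapsto\Phi(ama')=(a_1\triangleright m)\,\mu(F(a_2a'))$$
are σ-weakly continuous. Hence so are $\kappa\sigma$, $\kappa|_M$ and $\Phi\sigma$. Therefore $\kappa(P)$, the fixed set of $\kappa\sigma$, is σ-weakly closed, and both $M\to P$ and $\Phi$ are normal. The last assertion follows by expanding $x=\sum\Phi(xv_j)v_j^*$. ∎

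A \*-algebra has at most one von Neumann algebra structure, so this one agrees with that of [NSW].

## 4. Every bounded module map comes from the crossed product

**Lemma 3.** *For $x\in P$ and $m\in M$,*
$$xmh=(x\triangleright m)h,\qquad\text{and}\qquad mh=0\ \Rightarrow\ m=0. \tag{4}$$
*Moreover $N=M\cap A'$, and $E$ is a faithful normal conditional expectation onto $N$ with $\|mh\|^2=\|E(m^*m)\|$.*

*Proof.* We have $mah=m\,t(a)h=(ma\triangleright1)h$. So $xh=(x\triangleright1)h$ for all $x$, and we may replace $x$ by $xm$. Also $(mh)\triangleright1=m$. This proves (4).

Let $n\in N$. The elements $a$ and $S^{-1}(t(a))=a_2S^{-1}(a_1)$ have the same image under $t$, so they act equally on $n$. By (W3),
$$an=(a_2S^{-1}(a_1)\triangleright n)a_3=(1_1\triangleright n)1_2a=na .$$
If $m\in M$ commutes with $h$, then $E(m)=(mh)\triangleright1=m$. Finally $E(M)\subset N$, since $ah=t(a)h$. Thus $N=M\cap A'=E(M)$.

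The remaining claims follow from $hmh=E(m)h$, because $n\mapsto nh$ is an injective \*-homomorphism on $N$. ∎

By (4), $E(m'^*(x\triangleright m))h=hm'^*xmh=E((x^*\triangleright m')^*m)h$. Cancelling $h$ and applying $\omega$ shows that $\pi$ is a \*-representation on $M\Omega$. It is bounded because $P$ is spanned by unitaries, and it is normal by Lemma 2. The operator $e=\pi(h)$ is the Jones projection of $E$.

**Proposition 4.** *Let $p$ be the central support of $h$ in $P$.*

(a) *$pP$ is the σ-weak closure of $\operatorname{span}MhM$. Moreover $\ker\pi=(1-p)P$ and $\pi(P)=\langle M,e\rangle$.*

(b) *Every norm-bounded right $N$-linear map $T:M\to M$ has the form $T(m)=x\triangleright m$ for some $x\in P$.*

*Proof.* (a) By (4), $Ph=Mh$. So the ideal generated by $h$ is $\operatorname{span}MhM$, and its closure is $pP$. Again by (4),
$$\pi(x)=0\iff xMh=0\iff xPh=0\iff xp=0 .$$
Hence the von Neumann algebra $\pi(P)=\pi(pP)$ is the closure of $\operatorname{span}MeM$. It contains $M$ and $e$, so it equals $\langle M,e\rangle$.

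(b) Since $m=\Phi(mh)\mu(\gamma^{-1})$, we have $\|m\|\le C\|mh\|$ with $C=\|\gamma^{-1}\|$. Given $m$ and $\delta>0$, put $n=(E(m^*m)+\delta)^{-1/2}\in N$. Then $\|mnh\|\le1$, so $\|T(m)n\|=\|T(mn)\|\le C\|T\|$. This means that
$$T(m)^*T(m)\le C^2\|T\|^2\,(E(m^*m)+\delta).$$
Apply $\omega$ and let $\delta\to0$. We find that $m\Omega\mapsto T(m)\Omega$ extends to a bounded operator $\bar T$.

Right $N$-linearity gives $\bar T\,mem'=T(m)em'\in\pi(P)$. Since $1$ lies in the closure of $\operatorname{span}MeM$, it follows that $\bar T\in\pi(P)$. ∎

## 5. Proof of Theorem A

**Parts 2 and 3.** The projection $e$ has central support $1$ in $M_1$. So there are partial isometries in $M_1e=Me$ whose range projections sum to $1$, and Pimsner–Popa bases exist.

For any such basis, the normal isomorphism $\pi:pP\to M_1$ turns $\sum u_ieu_i^*=1$ into $\sum u_ihu_i^*=p$. If the basis is finite, the ideal $\operatorname{span}MhM$ contains $p$ and therefore equals $pP$. The map $m\mapsto pm$ is injective because $\pi(pm)=m$. The rest is Proposition 4(a).

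**Part 4.** The form
$$(\varphi^*\psi)(l)=\overline{\varphi(S(l_1)^*)}\,\psi(l_2)$$
is an inner product on $\hat A$. Let $(c_i)$ be the basis of $A$ dual to an orthonormal basis. Then $S(l_1)\otimes l_2=\sum c_i^*\otimes c_i$. So $d=\sum c_i^*c_i$ is positive, and it is invertible because the $c_i$ span $A$.

Put $y=S(d^{1/2})\in L$. Then $d^{1/2}h=yh$, so $e_l=yhy^*$. The map $\varphi\mapsto\varphi\rightharpoonup e_l=y(\varphi\rightharpoonup h)y^*$ is injective because $h$ is nondegenerate. This gives uniqueness of $\lambda$. For existence, put
$$b=S^{-1}(\gamma^{-1/2})\,d^{-1/2}\in R,\qquad \lambda(a)=\hat h(bab^*).$$
This functional is positive and faithful. By (W2), $\lambda\rightharpoonup a=F(bab^*)\in L$, so $\lambda$ is a left integral, and
$$\lambda\rightharpoonup e_l=F(\gamma^{-1/2}h\gamma^{-1/2})=1.$$
Since $b$ commutes with $M$, we also have
$$\lambda\rightharpoonup x=\Phi(bxb^*)\qquad(x\in P). \tag{5}$$

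The element $z=\mu(y)$ is invertible and commutes with $N$. Since $d\in R$ commutes with $M$ and $l=hd$,
$$hz^*mzh=hd^{1/2}md^{1/2}h=lmh=E_l(m)h .$$
Thus $E_l(m)=E(z^*mz)$. Also $E_l(1)=\mu(t(l))=1$. So $E_l$ is a faithful normal conditional expectation onto $N$.

The cyclic separating vector $z\Omega$ represents the state $\omega\circ E_l$, and
$$\pi(e_l)\,mz\Omega=zE(z^*mz)\Omega=E_l(m)\,z\Omega .$$
So $\pi(e_l)=zez^*$ is the Jones projection of $E_l$, and together with $M$ it generates $M_1$.

By (5), $\pi(x)\mapsto\lambda\rightharpoonup(px)$ is a faithful, normal, positive $M$-bimodule map $M_1\to M$. It sends $\pi(e_l)$ to $1$, because $e_l\in pP$. So it agrees with $E_l'$ on every element $mem^*$. Every positive element of $M_1$ is a sum of such elements, since $\pi(xx^*)=\sum(x\triangleright u_i)e(x\triangleright u_i)^*$. Hence the map is $E_l'$.

**Part 5.** By Part 4,
$$\operatorname{Ind}E_l=\lambda\rightharpoonup p\ \le\ \lambda\rightharpoonup1_P=(\lambda\rightharpoonup1_A)\triangleright1_M. \tag{6}$$
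The map (5) is faithful, so equality holds exactly when $p=1$.

It remains to show that $p=1$ in the special case $M=\hat A$. For then (6) gives $\operatorname{Ind}l=(\lambda\rightharpoonup1_A)\rightharpoonup\varepsilon$, and for general $M$ the right side of (6) is $\tau(\operatorname{Ind}l)$.

Suppose that $x=\sum\varphi^ia^i\in\hat A\rtimes A$ annihilates $\hat A$. This says that $\sum\varphi^i(c_1)c_2a^i=0$ for all $c\in A$. By (W3),
$$0=\sum\varphi^i(c_1)S^{-1}(c_3)c_2a^i=\sum\varphi^i(c1_1)1_2a^i .$$
Thus $\sum(1_1\rightharpoonup\varphi^i)\otimes1_2a^i=0$ in $\hat A\otimes A$. By (1), the image of this tensor in the crossed product is $x$. So $x=0$, and $p=1$.

**Part 1.** The basic construction is Proposition 4(a), and the index is finite by (6). It remains to prove depth 2.

Take $l=h$. The element $I=E'(1)\in Z(M)$ satisfies $I\ge E'(e)=1$. So $G=I^{-1}E'$ is a faithful normal conditional expectation $M_1\to M$. Applying (3) to $pxb^*$ and using (5) gives
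$$px=\sum_jv_j(b^*)^{-1}\,\big(\lambda\rightharpoonup(b^{-1}v_j^*px)\big).$$
Hence $w_j=\pi(v_j(b^*)^{-1})I^{1/2}$ is a quasi-basis for $G$. It commutes with $N$ by Lemma 3.

Put $D_0=N'\cap M$ and $D_1=N'\cap M_1$. Then $G$ restricts to an expectation $D_1\to D_0$ with the same quasi-basis. By (J), $N'\cap M_2$ is the algebra of $N$-$M$-bimodule maps of $M_1$. Each such map restricts to a right $D_0$-linear map of $D_1$.

Restriction is injective because $M_1=\sum w_jM$. It is surjective because a right $D_0$-linear map $T$ is the restriction of $\sum T(w_j)G(w_j^*\,\cdot\,)$. By (J) again, $N'\cap M_2$ is the basic construction for $D_0\subset D_1$. ∎

## 6. Proof of Theorem B

**Lemma 5.** *Put $T_x(a)=\Phi(ax)$. Then $x\mapsto T_x$ is a $Z(M)$-linear bijection from $M'\cap P$ onto the implementers, and it maps $R$ onto the trivial ones.*

*For a standard action, $A$ embeds in $P$ and $M\cap A=L$. Such an action is regular if and only if $M'\cap P=R$.*

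*Proof.* Taking $m=1$ in the definition of an implementer gives $T(ya)=(ya_1\triangleright1)T(a_2)=\mu(y)T(a)$. So $T$ extends to $P$ by $T(ma)=mT(a)$. The defining equation then reads $T(a)m=T(am)$. Thus the implementers are exactly the restrictions to $A$ of the $M$-bimodule maps $P\to M$.

By (3), every left $M$-linear map $T:P\to M$ equals $\Phi(\,\cdot\,x)$ for $x=\sum v_jT(v_j^*)$. This $x$ is unique because $\Phi$ is faithful. The map is right $M$-linear if and only if $\Phi(\,\cdot\,mx)=\Phi(\,\cdot\,xm)$ for all $m$, that is, $x\in M'$. This gives the bijection, which is clearly $Z(M)$-linear.

By (W2), $F(ar)=\hat h(\,\cdot\,r)\rightharpoonup a$. So $\hat h(\,\cdot\,r)$ is a left integral and $T_r$ is trivial. Conversely, let $\lambda$ be any left integral of $\hat A$. Then $\lambda=\hat h\,\hat s(\lambda)$, and $\hat s(\lambda)=\varepsilon(\,\cdot\,S(r))$ with $S(r)=\lambda(1_1)1_2$. So
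$$\lambda(a)=\hat h(a_1)\,\varepsilon(a_2S(r))=\hat h(ar),$$
and every trivial implementer is some $T_r$.

Now let $\mu$ be injective. If $a$ vanishes in $P$, then $\mu(F(a^*a))=0$, so $a=0$. Applying $\Phi$ shows that $M\cap A=L$.

By the first part, outerness means $M'\cap P=\operatorname{span}Z(M)R$. So regularity implies $M'\cap P=R$. Conversely, this equality gives outerness and $Z(M)=M\cap R=L\cap R$. ∎

Assume from now on that the action is regular, so that $M'\cap P=R$.

**Part 1.** The central element $1-p$ lies in $R$. By (2), $\mu(S(1-p))=(1-p)\triangleright1=0$. Hence $p=1$.

**Part 3.** Let $z\in N'\cap M$. The map $m\mapsto mz$ is bounded and right $N$-linear, so by Proposition 4(b) it is given by some $x\in P$. It commutes with left multiplications and $\pi$ is faithful, so $x\in M'\cap P=R$. Therefore $z=x\triangleright1\in L$.

Since $A$ commutes with $N$, this proves $N'\cap M=L$. If $x\in N'\cap P$, its coefficients in (3) lie in $N'\cap M=L$, so $x\in A$. Hence $N'\cap P=A$.

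**Part 4.** Since $N=M\cap A'$, we have $Z(N)=(N'\cap M)\cap A'=L\cap Z(A)$. Likewise $Z(P)=(M'\cap P)\cap A'=R\cap Z(A)$. The formula for $Z(M)$ is part of regularity. The statements about factors follow from (W5).

**Part 2.** The dual action is standard. Indeed, if $\varphi\in\hat L$ and $\varphi\rightharpoonup1=0$, then $\varphi(a)=\varphi(t(a))=\varepsilon((\varphi\rightharpoonup1)a)=0$ for all $a$.

Let $T:\hat A\to P$ be an implementer of the dual action, regarded as an element of $P\otimes A$. Its defining equation, for $m\in M$ and for $a\in A$, reads
$$T(m\otimes1)=(m\otimes1)\Delta(1)T,\qquad T(a\otimes1)=\Delta(a)T .$$
The first equation gives $T=\Delta(1)T$, and then $T\in(M'\cap P)\otimes A=R\otimes A$. By the last identity in (W2), $T=1_1\otimes1_2l$ for some $l\in A$.

The second equation now reads $1_1a\otimes1_2l=a_1\otimes a_2l$. Applying $\varepsilon\otimes\mathrm{id}$ gives $t(a)l=al$. So $l$ is a left integral, and $T(\varphi)=(l\rightharpoonup\varphi)\rightharpoonup1$ is a trivial implementer.

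Lemma 5, applied to the dual action, now gives $P'\cap(P\rtimes\hat A)=\hat R$ and shows that this action is regular.

Its fixed point algebra is $\Phi(P)=M$, and $\omega\circ\Phi$ is a faithful normal invariant state. So Parts 1 and 2 iterate. Put $M_{-1}=N$, $M_0=M$ and $M_{i+1}=M_i\rtimes A^{(i)}$, where $A^{(i)}$ is $A$ for even $i$ and $\hat A$ for odd $i$. Every consecutive triple is a basic construction. By (J), the Haar expectations and the normalized dual expectations give the same tower.

**Part 5.** Put $D_i=N'\cap M_i$. The algebra $N\subset M_{i-1}$ commutes with $A^{(i)}$, so (4) shows that $D_i$ is invariant under $A^{(i)}$. By (3), an element of $M_{i+1}$ commutes with $N$ if and only if its coefficients lie in $D_i$. Therefore
$$D_{i+1}=\operatorname{span}D_iA^{(i)}=D_i\rtimes A^{(i)}.$$
The last identification holds because tensoring over the semisimple algebra $L$ or $\hat L$ preserves injections. The dual action on $M_{i+1}$ restricts to the dual action on $D_{i+1}$. Starting from $D_0=L$ and $D_1=A$ gives the stated tower. ∎

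## 7. The closure in Theorem A is necessary

Let $M=B(\ell^2)$, let $q$ be a rank-one projection, and put $u=1-2q$. Let the generator $g$ of $\mathbb Z/2$ act by $\operatorname{Ad}u$, and take $A=\mathbb C[\mathbb Z/2]$.

The assignments $m\mapsto(m,m)$ and $g\mapsto(u,-u)$ identify $P$ with $M\oplus M$. They send $h=(1+g)/2$ to $(1-q,q)$, so $p=1$. But the second component of every element of $\operatorname{span}MhM$ has finite rank. Hence $\operatorname{span}MhM\ne pP$, and $E$ has no finite Pimsner–Popa basis, although its index is $2$ by (6). Nor is $M$ finitely generated over $N$, since $Nq=\mathbb Cq$ while $Mq$ is infinite-dimensional. The general distinction between finite index and a finite basis is well known [BDH, FK].
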